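\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\emph}[1]{\textbf{{#1}}}

\newcommand{\kverts}[2]{\mathcal{V}_{#1}\left({#2}\right)}
\newcommand{\Hksum}[2]{\mathcal{H}_{#1}\left({#2}\right)}
\newcommand{\graph}[1]{\mathcal{G}_{{#1}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\title{A Short Proof of the $k$-System Theorem\\ for Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Joswig, Kaibel, and K\"orner proved that the $k$-faces of a simple
  polytope form the unique largest $k$-system of its graph, and that
  their number is bounded from above by means of acyclic orientations.
  We give a simpler proof of their theorem. A member of a $k$-system
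  that is not a face contains $k+2$ affinely independent vertices, and
  prescribing their heights gives it a second local maximum. A single
  count then yields both the maximality and the uniqueness.
\end{abstract}

\vspace{.3cm}

\noindent
\textbf{MSC~2020:}
52B11 ($n$-dimensional polytopes), 52B05 (combinatorial properties)


\section{Introduction}
\label{sec:intro}

The graph of a simple polytope~$P$ determines all faces of~$P$. This
was proved by Blind and Mani~\cite{BM87}, and shortly afterwards by
Kalai~\cite{Kal88}, who recognized the faces as the connected regular
subgraphs that are initial in suitable acyclic orientations. Joswig,
Kaibel, and K\"orner~\cite{JKK02} turned reconstruction into an
optimization problem. They introduced $k$-systems and showed that the
$k$-faces form the only $k$-system of maximal cardinality
(Theorem~\ref{thm:main} below). Their theorem is the basis of
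Friedman's polynomial time reconstruction algorithm~\cite{Fri09}.

The main work in~\cite{JKK02} lies in the uniqueness statement. It is
proved after the inequality, by running Kalai's argument with initial
sets once for every face. Kaibel's version for systems of closed
walks~\cite{Kai03} and the extension to one non-simple vertex by
Doolittle et al.~\cite{DNPUY19} follow the same route.

We show that this second stage can be dispensed with. Instead of
searching for each face in a largest system, we look at one member of
an arbitrary system that is not a face. Such a member is not flat, so
some height function has two local maxima on it. Counting the local
maxima of this one function gives a strict inequality at once. The
count is due to Kalai~\cite{Kal88} and, in the form used here,
to~\cite{JKK02}. Detecting non-flatness by a second local maximum is a
classical idea from the theory of closed curves, see
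Fenchel~\cite{Fen29} and Milnor~\cite{Mil50}.

All we need about polytopes are two textbook facts, which are stated
below and can be found in Ziegler's book~\cite{Zie95}.


\section{Results}
\label{sec:results}

Throughout, $P$ is a simple $d$-polytope with graph~$\graph{P}$, and
$2\leq k\leq d-1$. We write $\kverts{k}{P}$ for the family of vertex
sets of $k$-faces and $f_k(P)$ for its cardinality. A set of vertices
is identified with the subgraph it induces. Regular graphs are
understood to be non-empty.

\begin{defn}[\cite{JKK02}]
  \leavevmode
  \begin{enumerate}
  \item[(i)] A \emph{\boldmath$k$-frame} consists of a vertex
    of~$\graph{P}$, its \emph{root}, and $k$ edges at the root. The
    other ends of these edges are its \emph{leaves}.
  \item[(ii)] A \emph{\boldmath$k$-system} is a family~$\calS$ of
    vertex sets, each inducing a $k$-regular subgraph of~$\graph{P}$,
    such that every $k$-frame lies in exactly one member of~$\calS$.
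  \end{enumerate}
\end{defn}

Thus each vertex of a member~$S$ is the root of exactly one $k$-frame
in~$S$. The two facts we use are the following
(\cite{Zie95}, Sections~2.5, 3.2, and~3.4).
\begin{enumerate}
\item[(A)] The $k+1$ vertices of a $k$-frame~$X$ are affinely
  independent, and $P\cap\aff X$ is a $k$-face, the only one
  containing~$X$. The graph of a $k$-face is $k$-regular and connected.
\item[(B)] If an affine function is larger at a vertex of a polytope
  than at all neighbors of that vertex, then it attains its maximum
  over the polytope at that vertex only.
\end{enumerate}
By~(A), $\kverts{k}{P}$ is a $k$-system. There may be others. For
instance, the four hexagons obtained by deleting a pair of antipodal
vertices from the graph of the $3$-cube form a $2$-system.

For an orientation~$\calO$ of~$\graph{P}$ with $h_i(\calO)$ vertices
of in-degree~$i$, put
$$
\Hksum{k}{\calO}:=\sum_{i=0}^d h_i(\calO)\binom{i}{k}\enspace.
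$$
This is the number of \emph{peaks} of~$\calO$, by which we mean the
$k$-frames whose edges all point to the root.

\begin{thm}[\cite{JKK02}, Theorem~1]
  \label{thm:main}
  If $\calS$ is a $k$-system and $\calO$ is an acyclic orientation
  of~$\graph{P}$, then
  $$
  |\calS| \stackrel{(1)}{\leq} f_k(P)
  \stackrel{(2)}{\leq} \Hksum{k}{\calO}\enspace.
  $$
  Equality in~\mbox{\rm (1)} is equivalent to $\calS=\kverts{k}{P}$.
  Equality in~\mbox{\rm (2)} is equivalent to $\calO$ having exactly
  one sink in each $k$-face.
\end{thm}

\textit{Proof.}
  Each peak lies in exactly one $k$-face, and the peaks in a $k$-face
  correspond to its sinks. As $\calO$ is acyclic, every $k$-face has a
  sink. This gives~(2) and its equality case.

  For~(1) and its equality case there is nothing to prove if
  $\calS\subseteq\kverts{k}{P}$. So let
  $T\in\calS\setminus\kverts{k}{P}$; we show that $|\calS|<f_k(P)$.
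  Take a $k$-frame~$X$ in~$T$, with root~$v$. A connected $k$-regular
  graph has no proper $k$-regular subgraph, so $T$ has a vertex~$u$
  outside the face $P\cap\aff X$. Hence there is an affine function
  with the values
  $$
  0\ \text{ at the leaves of~$X$},\qquad
  1\ \text{ at~$v$},\qquad
  2\ \text{ at~$u$}.
  $$
  Perturb it slightly, so that the vertices of~$P$ have distinct
  heights, and direct all edges upwards. Every member of~$\calS$ has a
  peak at its highest vertex. The member~$T$ has a second peak,
  namely~$X$, since $v$ is higher than the leaves but lower than~$u$.
  No frame lies in two members, so there are at least $|\calS|+1$
  peaks. But by~(B) each $k$-face contains just one peak, so there are
  exactly $f_k(P)$ peaks.
\qed

\medskip

The last sentence of the proof applies to every affine function with
distinct values on the vertices. So equality in~(2) is attained, and we
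recover the min--max relation behind the certificates of~\cite{JKK02}.

\begin{cor}
  \label{cor:minmax}
  The largest cardinality of a $k$-system equals the minimum
  of~$\Hksum{k}{\calO}$ over all acyclic orientations, and
  $\kverts{k}{P}$ is the only $k$-system of that cardinality. In
  particular, $\graph{P}$ determines the $k$-faces of~$P$.
\end{cor}

The proof never uses that every frame is covered by~$\calS$, and it
allows the members to carry weights.

\begin{cor}
  \label{cor:weights}
  Assign weights $y_S\geq 0$ to the $k$-regular induced subgraphs~$S$
  of~$\graph{P}$ so that, for each $k$-frame, the subgraphs containing
  it have total weight at most~$1$. Then $\sum_S y_S\leq f_k(P)$, with
  equality only if the $k$-faces have weight~$1$ and all other
  subgraphs have weight~$0$.
\end{cor}

\textit{Proof.}
  Let $T$ be one of these subgraphs that is not a face, and take the
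  height function constructed above for~$T$. Adding up the constraints
  for its $f_k(P)$ peaks gives $y_T+\sum_S y_S\leq f_k(P)$. So if
  $\sum_S y_S\geq f_k(P)$, then only $k$-faces have positive weight.
  Since no weight exceeds~$1$, all $k$-faces then have weight~$1$.
\qed

\medskip

For $k=2$ this is the linear program used by Friedman~\cite{Fri09};
see also~\cite{DNPUY19}, Section~4.

The certificates for abstract objective functions in~\cite{JKK02} rest
on one more theorem, which is independent of Theorem~\ref{thm:main}. We
include a proof for completeness and claim no novelty for it. It is the
usual induction for Newman's diamond lemma~\cite{New42}, and it is
close to the proofs in~\cite{JKK02,Kai03}.

\begin{thm}[\cite{JKK02}, Theorem~5]
  \label{thm:2faces}
  An acyclic orientation of~$\graph{P}$ with exactly one sink in each
  $2$-face has exactly one sink in each non-empty face.
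\end{thm}

\textit{Proof.}
  Faces of simple polytopes are simple, so it is enough to count the
  sinks of~$P$ itself. We claim that only one sink~$s(v)$ can be
  reached from any vertex~$v$, and use induction on the length of a
  longest directed path starting at~$v$. The claim is clear if $v$ is a
  sink. Otherwise, any two out-neighbors $a$ and~$b$ of~$v$ lie in a
  common $2$-face. The sink of that face can be reached from both, so
  $s(a)=s(b)$, and the claim follows. Now $s$ agrees at the two ends of
  every edge and hence is constant. Since $s$ fixes each sink, there is
  only one.
\qed


\section{Discussion}
\label{sec:disc}

The proof of Theorem~\ref{thm:main} shares with~\cite{JKK02} the count
of peaks, the facts~(A) and~(B), and the remark on regular subgraphs.
Our proof of~(2) is theirs. The saving is in~(1). The earlier proof
first derives the inequality from one orientation. Assuming equality,
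it then takes three further steps for each $k$-face. It constructs a
new orientation in which that face is initial. It deduces from the
tightness of the count that the member of~$\calS$ containing the peak
of the face has no other sink. Finally, it follows directed paths to
this sink in order to confine the member to the face. Here these three
steps are replaced by prescribing three heights, and the inequality
needs no separate proof.

For $k=2$ the argument has a familiar geometric meaning. With respect
to a uniformly random direction, a $2$-frame is a peak with probability
equal to its exterior angle divided by~$2\pi$. Hence the exterior
angles of all $2$-frames add up to $2\pi f_2(P)$. A $2$-system divides
this amount among closed polygons. By Fenchel's theorem for
polygons~\cite{Mil50}, each of them takes at least~$2\pi$, and more
unless it is planar and convex. The proof above shows that one
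direction can be used in place of the average, and that this works for
every~$k$.

Our argument depends on the freedom to prescribe the heights of
affinely independent points, and thus on a geometric realization
of~$P$. It does not cover shellable simplicial spheres, which
Yang~\cite{Yan24} reconstructs from their facet-ridge graphs by means
of compatible families of $k$-systems.


\end{document}
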